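\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remarks}[theorem]{Remarks}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Sf}{\mathbb{S}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Hv}{\mathcal{H}}
\newcommand{\zb}{{\bar z}}
\def\<{\langle}
\def\>{\rangle}
\def\proof{\noindent{\it Proof: }}
\def\qed{\hfill$\square$\medskip}

\begin{document}

\title{A Lawson--Simons theorem for complete\\ minimal surfaces in four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Lawson and Simons, a submanifold of a sphere with small second
fundamental form contains no compact stable minimal surface. We show that for
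orientable hypersurfaces of $\Sf^5$ and $\R^5$ compactness of the surface can be
replaced by completeness, with the same optimal bound on the length of the second
fundamental form. Nothing is assumed on the topology, conformal type or area growth of
the surface. With a smaller bound, the result holds for orientable four-dimensional
submanifolds of any codimension. In particular, there are no complete stable minimal
surfaces in a $1/6$-pinched hypersurface of $\R^5$, nor in $\Sf^4$ endowed with any
metric close to the round one.
\end{abstract}

\section{Introduction}

Let $F\colon N^4\to\Q^n_c$ be an isometric immersion into the Euclidean space or round
sphere of sectional curvature $c\geq 0$, and suppose that
\begin{equation}\label{ls}
S<4c+8H^2
\end{equation}
everywhere on $N^4$. Here $S$ stands for the squared length of the second fundamental
form $\alpha$ of $F$, and $H$ for the length of its mean curvature vector
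$\frac14\,\mathrm{tr}\,\alpha$. Then no compact minimal surface in $N^4$ is stable.
This follows from the vanishing theorem of Lawson and Simons \cite{ls} and from its
Euclidean version due to Xin \cite{xi}. The bound cannot be improved, since the products
of two $2$-spheres in $\Sf^5$ attain equality in (\ref{ls}) and their factors are stable.

The \emph{index form} of a minimal immersion $f\colon M^2\to N^4$ is defined on
compactly supported normal vector fields by
$$
I(V)=\int_M\Big(\|\nabla^\perp V\|^2-\|A_V\|^2-\sum_{i=1}^2\<R(V,e_i)e_i,V\>\Big)dA,
$$
where $A_V$ is the shape operator of $f$, $R$ is the curvature tensor of $N^4$ and
$\{e_1,e_2\}$ is an orthonormal tangent frame. We write $\lambda(f)$ for the infimum of
$I(V)$ among the fields of unit $L^2$-norm, and call $f$ \emph{stable} if
$\lambda(f)\geq 0$. Throughout, surfaces are connected and without boundary, but they
need not be orientable, and immersions need not be proper.

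Lawson and Simons conjectured that a compact simply connected strictly $1/4$-pinched
manifold has no compact stable minimal submanifolds. Howard \cite{how} proved this with a
larger pinching constant that depends on the dimension. For Euclidean hypersurfaces the
constant $1/5$ suffices, by Hu and Wei \cite{hw}, and the case of minimal two-spheres is
contained in the work of Micallef and Moore \cite{mm}.

Whether results of this type remain true for complete submanifolds has been studied
mainly in codimension one. A three-manifold of positive Ricci curvature contains no
complete two-sided stable minimal surface \cite{fs}, \cite{sy}. By a theorem of Chodosh,
Li and Stryker \cite{cls}, the same holds for hypersurfaces of a compact four-manifold of
positive sectional curvature. Since geodesics are dealt with by the argument of Bonnet and
Myers, what is left in dimension four is the case of surfaces.

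In that case the index form is no longer scalar. The standard procedure is to multiply the
variations used for compact surfaces by cut-off functions, and this requires an assumption
such as parabolicity or a bound on the area growth; see \cite{mi} and the recent paper
\cite{efm} for surfaces in $\R^4$. For a general complete surface the error produced by
the cut-off is not small. For instance, Nadirashvili's complete minimal discs \cite{nad},
when scaled into a ball of radius $r$, satisfy $\int\|\nabla u\|^2\geq r^{-2}\int u^2$ for
every compactly supported function $u$. Many complete minimal surfaces that are not
parabolic also exist in $\Sf^4$ \cite{fo}.

In this paper we remove all assumptions of this kind. For hypersurfaces, nothing is lost
with respect to (\ref{ls}).

\begin{theorem}\label{thm:hyp}
Let $F\colon N^4\to\Q^5_c$, $c\geq0$, be an orientable hypersurface that satisfies
$(\ref{ls})$ at every point. Then $N^4$ contains no complete stable minimal surface.
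\end{theorem}

Notice that $N^4$ itself is not required to be complete. It follows that, for surfaces in
hypersurfaces of $\R^5$, the conjecture of Lawson and Simons is true without compactness.

\begin{corollary}\label{cor:pinch}
Let $F\colon N^4\to\R^5$ be a hypersurface whose sectional curvatures satisfy
$K_{\min}\geq\frac16K_{\max}>0$ at each point. Then $N^4$ contains no complete stable
minimal surface.
\end{corollary}

In arbitrary codimension our argument needs a stronger inequality.

\begin{theorem}\label{thm:sub}
Let $F\colon N^4\to\Q^n_c$, $c\geq0$, be an isometric immersion of an orientable manifold
such that $S<2c+6H^2$ at every point. Then $N^4$ contains no complete stable minimal
surface.
\end{theorem}

Since the codimension is unrestricted, the preceding result has the following intrinsic
consequence.

\begin{theorem}\label{thm:round}
Given $0<\beta<1$, there is $\epsilon>0$ with the following property. If $g$ is a smooth
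metric on $\Sf^4$ whose $C^{2,\beta}$-distance to the round metric is less than
$\epsilon$, then $(\Sf^4,g)$ contains no complete stable minimal surface.
\end{theorem}

Together with \cite{cls}, this shows that for these metrics there is no complete stable
minimal submanifold of dimension one, two or three, hypersurfaces being assumed two-sided.

Theorems \ref{thm:hyp} and \ref{thm:sub} have a quantitative form that requires no
pinching. It extends the estimate $\lambda(f)\leq-2$ of Simons \cite{si} for compact
minimal surfaces in the unit sphere $\Sf^4$.

\begin{theorem}\label{thm:eig}
Let $F\colon N^4\to\Q^n_c$, $c\geq0$, be an isometric immersion of an orientable manifold
and let $f\colon M^2\to N^4$ be a complete minimal surface. Then:
\begin{itemize}
\item[$(i)$] $\lambda(f)\leq\sup_{f(M)}(S-2c-6H^2)$.
\item[$(ii)$] If $n=5$, then $\lambda(f)\leq\frac12\sup_{f(M)}(S-4c-8H^2)$.
\end{itemize}
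In either case, equality forces the function on the right-hand side to be constant along
$f$.
\end{theorem}

In view of Nash's embedding theorem \cite{na}, on any compact orientable Riemannian
four-manifold the numbers $\lambda(f)$ are therefore bounded from above by a constant that
does not depend on the complete minimal surface $f$.

We do not know if (\ref{ls}) suffices in codimension larger than one. The case of an
abstract $1/4$-pinched four-manifold also remains open.
\medskip

The proofs go as follows. We introduce two holomorphic vector bundles of spinor-valued
normal vectors along $f$, which are dual to each other in the sense of Serre. Stability
gives an a priori estimate for the Cauchy--Riemann operator of the first. By duality, the
second has a meromorphic section with a single pole that is square integrable at infinity.
Clifford multiplication by the position vector removes the pole, and it only changes the
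integrand of the index form by a scalar factor. Since the position vector grows at most
linearly, the resulting variation can be cut off on any complete surface.

The use of holomorphic sections in the complexified index form comes from \cite{mi},
\cite{mm} and \cite{mw}. Restrictions of constant spinors to Euclidean submanifolds were
used by B\"ar \cite{ba} and Friedrich \cite{fr}, and the duality step is that of
H\"ormander \cite{ho}.

\section{The index form in complex notation}

This section collects two known formulas, one for the index form and one for its curvature
term.
\medskip

Let $f\colon M^2\to N^4$ be a minimal immersion, with $M^2$ and $N^4$ oriented. Inner
products are extended to be complex bilinear, and we set $\|v\|^2=\<v,\bar v\>$.
Orthogonality of complex subspaces always refers to the Hermitian product $\<v,\bar w\>$.
Given a local complex coordinate $z=x+iy$, write
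$$
f_z=\rho\,\tau,\qquad \rho>0,\qquad \|\tau\|=1,
$$
so that $dA=2\rho^2dxdy$. Minimality means that $\nabla_\zb f_z=0$.

The complexified normal bundle of $f$ is the orthogonal sum $L\oplus\bar L$ of two
parallel isotropic line bundles, where $L$ is spanned by $\nu=(e_3-ie_4)/\sqrt2$ for any
positive orthonormal normal frame $\{e_3,e_4\}$. Set
$$
a=\<\nabla_z\tau,\nu\>\qquad\mbox{and}\qquad\kappa=\<R(\nu,\tau)\bar\tau,\bar\nu\>.
$$
We extend $I$ as a Hermitian form, that is, $I(V+iW)=I(V)+I(W)$ for real fields $V$ and
$W$. The next formula is the one used in \cite{mi} and \cite{mw}. We include its short
proof in order to fix the constants.

\begin{lemma}\label{le:index}
For any compactly supported Lipschitz section $s$ of $L$ we have
$I(s)=\int_MJ(s)\,dxdy$, where
\begin{equation}\label{J}
J(s)=4\|\nabla^\perp_\zb s\|^2-4(|a|^2+\rho^2\kappa)\|s\|^2.
\end{equation}
The same holds for sections of $\bar L$, with $\nu$ and $\bar\nu$ interchanged in $a$ and
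$\kappa$.
\end{lemma}

\proof By approximation we may assume that $s$ is smooth. By definition, $I(s)/2$ is the
integral with respect to $dxdy$ of
$$
\|\nabla_z^\perp s\|^2+\|\nabla_\zb^\perp s\|^2-\|(\nabla_zs)^T\|^2-\|(\nabla_\zb s)^T\|^2
-\<R(s,f_z)f_\zb+R(s,f_\zb)f_z,\bar s\>,
$$
where the superscript $T$ denotes the component tangent to $f$. Integration by parts gives
$$
\int_M\big(\|\nabla_zs\|^2-\|\nabla_\zb s\|^2\big)dxdy=\int_M\<R(f_z,f_\zb)s,\bar s\>\,dxdy,
$$
whereas $R(f_z,f_\zb)s=R(s,f_\zb)f_z-R(s,f_z)f_\zb$ by the Bianchi identity. Hence
$$
I(s)=4\int_M\big(\|\nabla_\zb^\perp s\|^2-\|(\nabla_zs)^T\|^2
-\<R(s,f_z)f_\zb,\bar s\>\big)dxdy.
$$
Finally, $\<\nabla_zs,\bar\tau\>=0$ by minimality, and $|\<\nabla_zs,\tau\>|=|a|\,\|s\|$.
\qed

Now let $F\colon N^4\to\Q_c^n$, $c\geq0$, be an isometric immersion. From here on we regard
$F$ as a map into $\R^m$, with $m=n$ if $c=0$ and $m=n+1$ if $c>0$, and we identify tangent
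vectors of $N^4$ with their images by $F_*$. The second fundamental form of $F$ in $\R^m$ is
$\Phi+\<\,,\,\>\Hv$, where $\Phi$ is the traceless part of $\alpha$ and $\Hv$ is the mean
curvature vector in $\R^m$. Thus
$$
\|\Phi\|^2=S-4H^2\qquad\mbox{and}\qquad\|\Hv\|^2=H^2+c.
$$
Since $\Phi(\tau,\bar\tau)+\Phi(\nu,\bar\nu)=0$, the Gauss equation gives
\begin{equation}\label{gauss}
\kappa=\|\Hv\|^2-\|\Phi(\tau,\bar\tau)\|^2-\|\Phi(\tau,\bar\nu)\|^2.
\end{equation}
Computing in the unitary basis $\{\tau,\bar\tau,\nu,\bar\nu\}$, we also have
\begin{equation}\label{norm}
\tfrac12\|\Phi\|^2=\|\Phi(\tau,\tau)\|^2+\|\Phi(\nu,\nu)\|^2+2\|\Phi(\tau,\nu)\|^2
+2\|\Phi(\tau,\bar\tau)\|^2+2\|\Phi(\tau,\bar\nu)\|^2.
\end{equation}
We fix a constant $\theta$ as follows: $\theta=1$ is allowed for any $n$, and $\theta=1/2$
is allowed if $n=5$. Define $b\colon M^2\to\R$ by
\begin{equation}\label{b}
b=\big(\theta\|\Phi\|^2-2\|\Hv\|^2\big)\circ f.
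\end{equation}
Thus $b$ is the restriction to $f$ of $S-2c-6H^2$ if $\theta=1$, and of
$\frac12(S-4c-8H^2)$ if $\theta=1/2$. Since $2\theta\geq1$, we obtain from (\ref{gauss})
and (\ref{norm}) that
\begin{equation}\label{alg}
\theta\big(\|\Phi(\tau,\tau)\|^2+\|\Phi(\tau,\nu)\|^2\big)-\kappa\leq b/2.
\end{equation}

\section{Two holomorphic bundles along a minimal surface}

We keep the assumptions and notation of the preceding section. The first subsection
introduces the two bundles. The second estimates the index form on their sections, and the
third shows that they are dual.

\subsection{Clifford multiplication}

Let $\Delta$ be the complexified exterior algebra of $\R^m$ with its standard inner
product. For $v\in\C^m$ and $\psi\in\Delta$ set
$$
v\cdot\psi=\tfrac1{\sqrt2}(v\wedge\psi+\iota_v\psi),
$$
where the contraction $\iota_v$ is complex linear in $v$. This product commutes with
complex conjugation and satisfies
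\begin{equation}\label{cliff}
\<v\cdot\psi,\chi\>=\<\psi,v\cdot\chi\>\qquad\mbox{and}\qquad
v\cdot w\cdot\psi+w\cdot v\cdot\psi=\<v,w\>\psi.
\end{equation}
Hence $\|v\cdot\psi\|^2+\|\bar v\cdot\psi\|^2=\|v\|^2\|\psi\|^2$. In particular,
\begin{equation}\label{real}
\|v\cdot\psi\|^2=\tfrac12\|v\|^2\|\psi\|^2
\end{equation}
whenever $v$ is a complex multiple of a real vector. If $n=5$ all values of $\Phi$ are of
this type. Therefore, for either choice of $\theta$ and any complex tangent vectors $v,w$
of $N^4$, we have
\begin{equation}\label{theta}
\|\Phi(v,w)\cdot\psi\|^2\leq\theta\,\|\Phi(v,w)\|^2\|\psi\|^2.
\end{equation}

Consider the subbundles of $M^2\times\Delta$ given by
$$
E=\{\psi:\bar\tau\cdot\psi=\bar\nu\cdot\psi=0\}\qquad\mbox{and}\qquad
E'=\{\psi:\bar\tau\cdot\psi=\nu\cdot\psi=0\}.
$$
They do not depend on the choice of $z$ or $\nu$. By (\ref{cliff}), multiplication by
$\bar\tau\cdot\tau$ and by $\tau\cdot\bar\tau$ are complementary orthogonal projections,
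onto the kernels of $\bar\tau$ and $\tau$, respectively. They commute with the
corresponding projections defined by $\nu$. Thus we have an orthogonal decomposition
\begin{equation}\label{split}
\Delta=E\oplus\tau\cdot E\oplus\nu\cdot E\oplus\tau\cdot\nu\cdot E
=E\oplus\bar E'\oplus E'\oplus\bar E,
\end{equation}
where the summands correspond in the given order. Multiplication by $\tau$, $\nu$ or
$\tau\cdot\nu$ is isometric on $E$, and $\tau$ maps $E'$ isometrically onto $\bar E$. A
vector normal to $F$ anticommutes with $\tau,\bar\tau,\nu,\bar\nu$, and hence preserves
each summand. We define
$$
\E=L\otimes E\qquad\mbox{and}\qquad\E'=\bar L\otimes E'.
$$

\subsection{The index form on $\E$ and $\E'$}

Both $\E$ and $\E'$ are subbundles of $(L\oplus\bar L)\otimes\Delta$. We still write
$\nabla^\perp$ for the product of the normal connection with the trivial connection of
$\Delta$. A fixed orthonormal basis of $\Delta$ turns a section $s$ of this bundle into a
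finite list of complex normal vector fields. We define $I(s)$ as the sum of the values of
$I$ on that list. Then Lemma \ref{le:index} holds as stated for sections of
$L\otimes\Delta$ and of $\bar L\otimes\Delta$.

For a section $s$ of $\E$, let $Ds$ be the $\E$-component of $\nabla^\perp_\zb s$, and
similarly for $\E'$. The operator $s\mapsto Ds\,d\zb$ is globally defined. As $M^2$ is a
Riemann surface, it is the Cauchy--Riemann operator of a holomorphic structure \cite{km}.

\begin{lemma}\label{le:main}
Let $s$ be a section of $\E$ or of $\E'$, and let $X=F\circ f-P$ for some $P\in\R^m$. Then:
\begin{itemize}
\item[$(i)$] $J(s)\leq4\|Ds\|^2+2\rho^2b\,\|s\|^2$.
\item[$(ii)$] $\nabla^\perp_\zb(X\cdot s)=X\cdot\nabla^\perp_\zb s$ \ and \
$J(X\cdot s)=\frac12\|X\|^2J(s)$.
\end{itemize}
\end{lemma}

\proof The two cases differ by interchanging $\nu$ and $\bar\nu$, so we take
$s=\nu\otimes\psi$ with $\psi$ a local section of $E$. Modulo $\bar\tau$ and $\bar\nu$,
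the derivatives of these two vectors in $\C^m$ are
$$
\bar\tau_\zb\equiv\bar a\,\nu+\rho\,\Phi(\bar\tau,\bar\tau)\qquad\mbox{and}\qquad
\bar\nu_\zb\equiv-\bar a\,\tau+\rho\,\Phi(\bar\tau,\bar\nu).
$$
According to (\ref{split}), write
$$
\psi_\zb=\psi_0+\tau\cdot\psi_1+\nu\cdot\psi_2+\tau\cdot\nu\cdot\psi_3,\qquad\psi_j\in E.
$$
Differentiating $\bar\tau\cdot\psi=0$ and $\bar\nu\cdot\psi=0$ yields
$$
\left\{\begin{array}{l}
\psi_1+\nu\cdot\psi_3=-\bar a\,\nu\cdot\psi-\rho\,\Phi(\bar\tau,\bar\tau)\cdot\psi
\vspace{1ex}\\
\psi_2-\tau\cdot\psi_3=\bar a\,\tau\cdot\psi-\rho\,\Phi(\bar\tau,\bar\nu)\cdot\psi.
\end{array}\right.
$$
Since the values of $\Phi$ preserve $E$, we get
$$
\psi_1=-\rho\,\Phi(\bar\tau,\bar\tau)\cdot\psi,\qquad
\psi_2=-\rho\,\Phi(\bar\tau,\bar\nu)\cdot\psi\qquad\mbox{and}\qquad\psi_3=-\bar a\,\psi.
$$
Using (\ref{theta}) and that $L$ is parallel, we obtain
$$
\|\nabla^\perp_\zb s\|^2\leq\|Ds\|^2+|a|^2\|s\|^2
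+\theta\rho^2\big(\|\Phi(\tau,\tau)\|^2+\|\Phi(\tau,\nu)\|^2\big)\|s\|^2.
$$
When this is inserted into (\ref{J}) the terms in $|a|^2$ cancel, and $(i)$ follows from
(\ref{alg}).

The first equation in $(ii)$ holds because $X_\zb\cdot s=\rho\,\bar\tau\cdot s=0$. The
second then follows from (\ref{real}), since $X$ is real.
\qed

\subsection{The duality between $\E$ and $\E'$}

For $s\in\E$ and $t\in\E'$ at the same point define
$$
B(s,t)=\<s,X_z\cdot t\>=\<X_z\cdot s,t\>,
$$
with $X$ as in Lemma \ref{le:main}. Notice that $B(s,t)\,dz$ does not depend on the
coordinate.

\begin{lemma}\label{le:dual}
The pairing $B$ is nondegenerate, and the linear functional $B(\,\cdot\,,t)$ has norm
$\rho\|t\|$. Moreover, for smooth sections $s$ of $\E$ and $t$ of $\E'$ we have
\begin{equation}\label{leib}
\partial_\zb B(s,t)=B(Ds,t)+B(s,Dt).
\end{equation}
\end{lemma}

\proof Multiplication by $\tau$ maps $\E'$ isometrically onto $\bar\E$, and
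$X_z=\rho\tau$. This gives the first assertion. For the second, we have
$$
\partial_\zb B(s,t)=\<\nabla_\zb^\perp s,X_z\cdot t\>+\<s,X_{z\zb}\cdot t\>
+\<X_z\cdot s,\nabla^\perp_\zb t\>.
$$
The first term is $B(Ds,t)$ because $X_z\cdot t\in\bar\E$, and the last is $B(s,Dt)$
because $X_z\cdot s\in\bar\E'$. Since $f$ is minimal, $X_{z\zb}$ is normal to $F$, and hence
$X_{z\zb}\cdot t\in\E'$. The middle term then vanishes, for $\bar E'$ is orthogonal to $E$
by (\ref{split}).
\qed

\section{Proofs of Theorems \ref{thm:hyp}, \ref{thm:sub} and \ref{thm:eig}}

All three results are consequences of the following fact.

\begin{proposition}\label{prop}
Let $F\colon N^4\to\Q^n_c$, $c\geq0$, be an isometric immersion of an oriented manifold,
let $f\colon M^2\to N^4$ be a complete minimal surface and let $b$ be given by $(\ref{b})$.
Assume that $q\colon M^2\to\R$ is a continuous function such that $q\geq b$ and
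\begin{equation}\label{hyp}
I(V)\geq\int_Mq\,\|V\|^2dA
\end{equation}
for every compactly supported normal vector field $V$. Then $q=b$ everywhere.
\end{proposition}

We first derive the theorems from it. Under the assumptions of Theorem \ref{thm:hyp} take
$\theta=1/2$, and under those of Theorem \ref{thm:sub} take $\theta=1$. In both cases
$b<0$. If $f$ were stable, the function $q=0$ would contradict Proposition \ref{prop}. For
Theorem \ref{thm:eig}, take $\theta=1$ in part $(i)$ and $\theta=1/2$ in part $(ii)$. If
$\lambda(f)\geq\sup b$, then Proposition \ref{prop} applied to the constant function
$q=\lambda(f)$ shows that $b$ is identically equal to $\lambda(f)$. This gives both the
inequality and the statement on equality.

\subsection{Proof of Proposition \ref{prop} for orientable surfaces}\label{or}

Orient $M^2$ and suppose that $w=q-b\geq0$ is positive at some point $p$. By linearity and
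approximation, (\ref{hyp}) holds for compactly supported Lipschitz sections of
$(L\oplus\bar L)\otimes\Delta$. Hence Lemma \ref{le:index} and part $(i)$ of
Lemma \ref{le:main} give
\begin{equation}\label{hardy}
\int_Mw\,\|s\|^2dA\leq4\int_M\|Ds\|^2dxdy
\end{equation}
for every smooth compactly supported section $s$ of $\E$.

\begin{lemma}\label{le:pole}
There exists a section $t$ of $\E'$ over $M^2\setminus\{p\}$ that satisfies $Dt=0$, has a
simple pole at $p$ and is square integrable outside any neighborhood of $p$.
\end{lemma}

\proof Take a relatively compact coordinate disc $U$, with $z(p)=0$, on which $w$ has a
positive lower bound and $\E'$ has a holomorphic section $e$ with $e(p)\neq0$. Choose
$\varphi\in C_0^\infty(U)$ equal to $1$ near $p$, and set
$$
t_0=\varphi\,e/z\qquad\mbox{and}\qquad h=\varphi_\zb\,e/z.
$$
Then $h$ is smooth, its support is a compact subset of $U\setminus\{p\}$, and $Dt_0=h$ away
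from $p$. By (\ref{hardy}) and the Cauchy--Schwarz inequality, there is a constant $C$
such that
$$
\Big|\int_UB(s,h)\,dxdy\Big|^2\leq C\int_M\|Ds\|^2dxdy
$$
for every smooth compactly supported section $s$ of $\E$. Thus
$$
Ds\,d\zb\mapsto\int_UB(s,h)\,dxdy
$$
is a well-defined bounded linear functional on a subspace of the Hilbert space of square
integrable $(0,1)$-forms with values in $\E$. By the Riesz representation theorem and the
first assertion of Lemma \ref{le:dual}, there is a measurable section $t_1$ of $\E'$ with
$$
\int_M\|t_1\|^2dA=2\int_M\rho^2\|t_1\|^2dxdy<\infty
$$
such that
$$
\int_MB(Ds,t_1)\,dxdy=\int_UB(s,h)\,dxdy
$$
for all $s$. In view of (\ref{leib}), this says that $Dt_1=-h$ in the sense of
distributions. Hence $t_1$ is smooth on $M^2$ by elliptic regularity, and $t=t_0+t_1$ has
the required properties.
\qed

Now take $X=F\circ f-F(f(p))$.

\begin{lemma}\label{le:lip}
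The section $X\cdot t$ of $\bar L\otimes\Delta$ extends across $p$ as a locally Lipschitz
section.
\end{lemma}

\proof Near $p$ we have $t=\sigma/z$, where $\sigma$ is a smooth section of $\E'$. The
smooth section $G=X\cdot\sigma$ vanishes at $p$, and so does
$\nabla_\zb^\perp G=X\cdot\nabla^\perp_\zb\sigma$. Therefore, in a smooth local
trivialization of $\bar L\otimes\Delta$ we can write $G=zG_1+G_2$, where $G_1$ is constant,
$G_2=O(|z|^2)$ and $dG_2=O(|z|)$. It follows that $X\cdot t=G_1+G_2/z$ extends continuously
to $p$ and has bounded derivative near $p$.
\qed

Let $d$ be the intrinsic distance to $p$ on $M^2$. For $r>0$ set
$$
\chi_r=\min\{1,\max\{0,2-d/r\}\}.
$$
This function has compact support because $M^2$ is complete. By Lemma \ref{le:lip},
$$
u=X\cdot(\chi_rt)
$$
is a compactly supported Lipschitz section of $\bar L\otimes\Delta$. Almost everywhere we
have $D(\chi_rt)=(\chi_r)_\zb\,t$ and $4|(\chi_r)_\zb|^2dxdy=\|\nabla\chi_r\|^2dA$. Thus
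Lemma \ref{le:index} and both parts of Lemma \ref{le:main} yield
$$
I(u)\leq\frac12\int_M\|X\|^2\big(\|\nabla\chi_r\|^2+b\,\chi_r^2\big)\|t\|^2dA.
$$
On the other hand, (\ref{hyp}) and (\ref{real}) give
$$
I(u)\geq\frac12\int_Mq\,\chi_r^2\,\|X\|^2\|t\|^2dA.
$$
Since $X$ is an isometric immersion that vanishes at $p$, we have $\|X\|\leq d$. Hence
$\|X\|\,\|\nabla\chi_r\|\leq2$, and we obtain
$$
\int_{\{d\leq r\}}w\,\|X\|^2\|t\|^2dA\leq4\int_{\{d\geq r\}}\|t\|^2dA.
$$
The right-hand side tends to zero as $r\to\infty$ by Lemma \ref{le:pole}. But the integrand
on the left is nonnegative, and it is positive on a punctured neighborhood of $p$. This is
a contradiction.
\qed

\subsection{Proof of Proposition \ref{prop} for nonorientable surfaces}

Let $\tilde M^2$ be the oriented double cover of $M^2$, which is complete, and let $j$ be
its deck transformation. Lift $f$, $b$ and $q$ to $\tilde M^2$, and consider there the
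Hermitian form
$$
Q(s)=I(s)-\int_{\tilde M}q\,\|s\|^2dA.
$$
The assumption says that $Q$ is nonnegative on $j$-invariant sections. In Subsection
\ref{or} the inequality (\ref{hyp}) was only applied to sections of $\E$ and to the section
$u$. It therefore suffices to show that $Q(s)\geq0$ in these two cases.

At the two points over a point of $M^2$ the tangent plane has opposite orientations. Since
$N^4$ is oriented, so does the normal plane. Thus $j$ interchanges the lines spanned by
$\tau$ and $\bar\tau$, as well as $L$ and $\bar L$. If $s$ is a section of $L\otimes E$,
then $j^*s$ is a section of $\bar L\otimes\bar E$. If $s=u$, which takes values in
$\bar L\otimes X\cdot E'$ almost everywhere, then $j^*s$ takes values in
$L\otimes X\cdot\bar E'$, because $X\circ j=X$.

We claim that $s$ and $j^*s$ are orthogonal with respect to $Q$. In the expression for $I$
given in the introduction, the mixed term that involves $\nabla^\perp$ vanishes, since $L$
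and $\bar L$ are parallel and orthogonal. All other terms of $Q$ are given by endomorphisms
that act only on the normal factor. The corresponding mixed terms vanish as well. Indeed,
$E$ is orthogonal to $\bar E$ by (\ref{split}), and $X\cdot E'$ is orthogonal to
$X\cdot\bar E'$ by (\ref{split}) and (\ref{real}). This proves the claim. Since $s+j^*s$ is
$j$-invariant, we conclude that
$$
2Q(s)=Q(s)+Q(j^*s)=Q(s+j^*s)\geq0.
$$
\qed

\begin{remarks}{\em
$(1)$ No bound on the geometry of $f$ was needed, because its second fundamental form
cancels in part $(i)$ of Lemma \ref{le:main}. The constant $C$ in the proof of
Lemma \ref{le:pole} depends on $f$, but it is fixed before $r$ tends to infinity.
\vspace{1ex}\\
$(2)$ The codimension of $F$ enters only through (\ref{theta}). If $\Phi(\tau,\tau)$ is a
nonzero isotropic vector, that inequality fails for any $\theta<1$. This is the reason why
we do not reach (\ref{ls}) in Theorem \ref{thm:sub}.}
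\end{remarks}

\section{Pinched hypersurfaces and nearly round metrics}

Here we deduce Corollary \ref{cor:pinch} and Theorem \ref{thm:round}, and then check that
Theorem \ref{thm:hyp} is sharp.

\subsection{Proof of Corollary \ref{cor:pinch}}

Since the sectional curvature is positive, there is a unique unit normal vector field for
which the principal curvatures satisfy $0<k_1\leq k_2\leq k_3\leq k_4$. In particular,
$N^4$ is orientable. We have $K_{\min}=k_1k_2$ and $K_{\max}=k_3k_4$, hence the assumption
implies that
\begin{equation}\label{six}
k_4\leq6k_1.
\end{equation}
For $c=0$, condition (\ref{ls}) says that the homogeneous convex function
$$
\Big(2\sum_{i=1}^4k_i^2\Big)^{1/2}-\sum_{i=1}^4k_i
$$
is negative. By (\ref{six}), it is enough to verify this at the vertices of the cube
$[1,6]^4$. At a vertex with $\ell$ coordinates equal to $6$, it amounts to
$2(4+35\ell)<(4+5\ell)^2$, which holds for $\ell=0,\ldots,4$. Thus Theorem \ref{thm:hyp}
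applies.
\qed

\begin{example}{\em
At each point, the second fundamental form of the ellipsoid $\sum_{i=1}^5x_i^2/a_i^2=1$ is
a multiple of the restriction of $\sum_{i=1}^5dx_i^2/a_i^2$. Hence (\ref{six}) holds if the
ratio of the longest to the shortest axis is at most $\sqrt6$. Such an ellipsoid therefore
contains no complete stable minimal surface.}
\end{example}

\subsection{Proof of Theorem \ref{thm:round}}

An immersion into Euclidean space is called \emph{free} if its first and second partial
derivatives in local coordinates are linearly independent at each point. We use Nash's
perturbation theorem \cite{na} in the following form, due to G\"unther \cite{gu}. Let $F_0$
be a smooth free embedding of a compact manifold into $\R^n$ with induced metric $g_0$, and
let $0<\beta<1$. Then for any $\delta>0$ there is $\epsilon>0$ such that every smooth
metric $g$ with $\|g-g_0\|_{C^{2,\beta}}<\epsilon$ is induced by a smooth map $F$ into
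$\R^n$ with $\|F-F_0\|_{C^{2,\beta}}<\delta$.

For $0\leq\mu<1$ define $F^\mu\colon\Sf^4\to\R^5\oplus(\R^5\otimes\R^5)$ by
$$
F^\mu(x)=\Big(\sqrt{1-\mu^2}\;x,\;\frac{\mu}{\sqrt2}\,x\otimes x\Big).
$$
Each $F^\mu$ is an embedding that induces the round metric. It is free for $\mu>0$, since
any $2$-jet of a function on $\Sf^4$ is that of a polynomial of degree at most two. For
$\mu=0$ we have $S-6H^2=-2$, hence we can fix $\mu>0$ such that $F^\mu$ satisfies
$S-6H^2<0$. This inequality is preserved by $C^2$-small perturbations of the immersion.
Consequently, any smooth metric close enough to the round one in $C^{2,\beta}$ is induced
by an immersion to which Theorem \ref{thm:sub} applies with $c=0$.
\qed

\subsection{Products of two surfaces}

The hypersurface $\Sf^2(r_1)\times\Sf^2(r_2)$ of the unit sphere $\Sf^5$, where
$r_1^2+r_2^2=1$, has principal curvatures $k,k,-1/k,-1/k$ with $k=r_2/r_1$. Thus
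$$
S=2k^2+2/k^2=4+8H^2.
$$
Likewise, the cylinder $\Sf^2\times\R^2$ in $\R^5$ satisfies $S=8H^2$. In both cases, the
inclusion $f$ of either factor is totally geodesic and has a parallel normal frame, and its
index form is $I(V)=\int_M\|\nabla^\perp V\|^2dA$. Hence $f$ is complete and stable, with
$\lambda(f)=0$. Therefore, the strict inequality in Theorem \ref{thm:hyp} cannot be
relaxed, and the estimate in part $(ii)$ of Theorem \ref{thm:eig} is attained.

\begin{thebibliography}{99}

\bibitem{ba} C. B\"ar, \emph{Extrinsic bounds for eigenvalues of the Dirac operator},
Ann. Global Anal. Geom. {\bf 16} (1998), 573--596.

\bibitem{cls} O. Chodosh, C. Li and D. Stryker, \emph{Complete stable minimal hypersurfaces
in positively curved $4$-manifolds}, arXiv:2202.07708.

\bibitem{efm} N. Edelen, L. A. Franco Reyna and P. Minter, \emph{Entire area-minimizing
surfaces in $\R^4$ are algebraic}, arXiv:2602.02997.

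\bibitem{fs} D. Fischer-Colbrie and R. Schoen, \emph{The structure of complete stable
minimal surfaces in $3$-manifolds of non-negative scalar curvature}, Comm. Pure Appl. Math.
{\bf 33} (1980), 199--211.

\bibitem{fo} F. Forstneri\v c, \emph{The Calabi--Yau property of superminimal surfaces in
self-dual Einstein four-manifolds}, J. Geom. Anal. {\bf 31} (2021), 4754--4780.

\bibitem{fr} T. Friedrich, \emph{On the spinor representation of surfaces in Euclidean
$3$-space}, J. Geom. Phys. {\bf 28} (1998), 143--157.

\bibitem{gu} M. G\"unther, \emph{On the perturbation problem associated to isometric
embeddings of Riemannian manifolds}, Ann. Global Anal. Geom. {\bf 7} (1989), 69--77.

\bibitem{ho} L. H\"ormander, \emph{$L^2$ estimates and existence theorems for the
$\bar\partial$ operator}, Acta Math. {\bf 113} (1965), 89--152.

\bibitem{how} R. Howard, \emph{The nonexistence of stable submanifolds, varifolds, and
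harmonic maps in sufficiently pinched simply connected Riemannian manifolds}, Michigan
Math. J. {\bf 32} (1985), 321--334.

\bibitem{hw} Z. Hu and G. Wei, \emph{On the nonexistence of stable minimal submanifolds and
the Lawson--Simons conjecture}, Colloq. Math. {\bf 96} (2003), 213--223.

\bibitem{km} J.-L. Koszul and B. Malgrange, \emph{Sur certaines structures fibr\'ees
complexes}, Arch. Math. {\bf 9} (1958), 102--109.

\bibitem{ls} H. B. Lawson and J. Simons, \emph{On stable currents and their application to
global problems in real and complex geometry}, Ann. of Math. {\bf 98} (1973), 427--450.

\bibitem{mi} M. Micallef, \emph{Stable minimal surfaces in Euclidean space},
J. Differential Geom. {\bf 19} (1984), 57--84.

\bibitem{mm} M. Micallef and J. D. Moore, \emph{Minimal two-spheres and the topology of
manifolds with positive curvature on totally isotropic two-planes}, Ann. of Math.
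{\bf 127} (1988), 199--227.

\bibitem{mw} M. Micallef and J. Wolfson, \emph{The second variation of area of minimal
surfaces in four-manifolds}, Math. Ann. {\bf 295} (1993), 245--267.

\bibitem{nad} N. Nadirashvili, \emph{Hadamard's and Calabi--Yau's conjectures on negatively
curved and minimal surfaces}, Invent. Math. {\bf 126} (1996), 457--465.

\bibitem{na} J. Nash, \emph{The imbedding problem for Riemannian manifolds}, Ann. of Math.
{\bf 63} (1956), 20--63.

\bibitem{sy} R. Schoen and S.-T. Yau, \emph{Complete three-dimensional manifolds with
positive Ricci curvature and scalar curvature}, Seminar on Differential Geometry, Ann. of
Math. Stud. {\bf 102} (1982), 209--228.

\bibitem{si} J. Simons, \emph{Minimal varieties in Riemannian manifolds}, Ann. of Math.
{\bf 88} (1968), 62--105.

\bibitem{xi} Y. L. Xin, \emph{An application of integral currents to the vanishing
theorems}, Sci. Sinica Ser. A {\bf 27} (1984), 233--241.

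\end{thebibliography}

\end{document}
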